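\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Pc}{\mathcal P}
\newcommand{\J}{\mathbb J}
\newcommand{\m}{\mathfrak m}
\newcommand{\maslov}{\mathrm i_{\mathrm M}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dgn}{dgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

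\title[The Index Theorem beyond timelike fields]{The Index Theorem for Morse--Sturm Systems beyond Timelike Fields and the Conjugate Points of Static Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an index theorem for geodesics in semi-Riemannian manifolds of index $k$ in which the constraint on the variations is given by $k$ arbitrary vector fields. No assumption is made on their causal character, on their linear independence, or on the endpoints. In the Lorentzian case this gives the exact range of a theorem of Giannoni, Masiello, Piccione and Tausk: the index form constrained by a nonzero Jacobi field has finite index if and only if the field is nowhere spacelike, and each interior zero of the field raises the index by one. We then characterize the index and multiplicity functions of the spacelike geodesics that carry a nowhere vanishing causal Jacobi field, and we show that all of them occur in static spacetimes. This answers the three questions left open by those authors, and it disproves the conjecture that conjugate points in stationary spacetimes are isolated and positive.
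\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: to find the full range of validity of the index theorem for indefinite Morse--Sturm systems, and to determine exactly what its hypotheses imply about conjugate points.

Let $(\M,g)$ be a semi-Riemannian manifold of dimension $n$ and index $k$, and let $\gamma:[0,1]\to\M$ be a geodesic issuing orthogonally from a submanifold $\Pc$. We write $P=T_{\gamma(0)}\Pc$, we denote by $S$ the second fundamental form of $\Pc$ in the direction $\dot\gamma(0)$, and we use a prime for the covariant derivative along $\gamma$. The Hessian of the action at $\gamma$ is the \emph{index form}
\[
I(V,W)=\int_0^1\big[g(V',W')+g(R(\dot\gamma,V)\dot\gamma,W)\big]\,\dd t-S(V(0),W(0)),
\]
defined on the $H^1$ fields along $\gamma$ with $V(0)\in P$ and $V(1)=0$. Its index $n_-(I)$ is infinite when $k>0$.

For $k=1$, Giannoni, Masiello, Piccione and Tausk \cite{GMPT} obtained a finite index by restricting $I$ to the space $\Kc$ of the fields $V$ for which $g(V',Y)-g(V,Y')$ is constant, where $Y$ is a \emph{timelike} Jacobi field. Assuming that $g$ is nondegenerate on $P$ and that $\gamma(1)$ is not focal, they proved that
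\begin{equation}\label{eq:old}
n_-(I|_\Kc)=n_-(g|_P)+\maslov(\gamma),
\end{equation}
where $\maslov$ is the Maslov index, introduced for geodesics by Helfer \cite{Hel}. Piccione and Tausk \cite{PT1} extended \eqref{eq:old} to every $k$ and to every smooth \emph{negative definite} distribution of rank $k$ along $\gamma$. Their formula has one more term, the coindex $n_+$ of $I$ on the sections of the distribution. Larger nondegenerate distributions are studied in \cite{PT3}, conjugate endpoints in \cite{GPP}, and closed geodesics of stationary spacetimes in \cite{BMP}. Other versions replace the index of a restriction by a spectral flow \cite{PPT,Zhu}; the one in \cite{Zhu} needs no nondegeneracy at the endpoints.

These works leave two problems open.
\begin{itemize}
\item The constraint is always given by a nondegenerate distribution of constant rank. This excludes Killing fields that are null somewhere along $\gamma$ (see \cite{BC} for the difficulties that they cause in the variational theory), and it excludes fields with zeros.
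\item Along a general spacelike geodesic, conjugate points can form any compact set \cite{PT2}, and the Maslov index need not be the sum of their signatures \cite{MPT}. It is asked in \cite[Section~6]{GMPT} whether, in the presence of a timelike Jacobi field, conjugate points can accumulate, whether they can be negative, and whether their signatures add up to the Maslov index. For stationary metrics it is conjectured in \cite[Section~5]{JP} and in \cite[Section~1]{JMP} that they are isolated and that each one contributes its multiplicity.
\end{itemize}

Our first result is Theorem~\ref{thm:main}. Take \emph{any} family of $H^1$ fields along $\gamma$ whose values at each $t$ span a space $D_t$ of dimension at most $k$. Let $\Sc$ be the closed span of their multiples by functions vanishing at the endpoints, and let $\Kc$ be the $I$-orthogonal space of $\Sc$. Then, in $\N\cup\{\infty\}$,
\[
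n_-(I|_\Kc)=\m(1)+n_+(I|_\Sc)+\dim(\Sc\cap\Ker I)+\sum_{0<t<1}(k-\dim D_t).
\]
Here $\m(1)$ is a normalized Maslov index, which equals the right side of \eqref{eq:old} whenever the latter is defined. The main novelty is that $D_t$ may be degenerate, may change causal type and may drop rank. For a single nonzero Jacobi field $Y$ in a Lorentzian manifold we deduce that the index is finite \emph{if and only if} $g(Y,Y)\le0$ on $[0,1]$. In that case \eqref{eq:old} holds with the number of interior zeros of $Y$ added to the right side (Theorem~\ref{thm:lorentz}).

Our second result, Theorem~\ref{thm:class}, lists all the ways in which the index and the multiplicity of conjugate points can vary along a spacelike geodesic with a nowhere vanishing causal Jacobi field. Apart from local conditions, the only restriction is that the index never falls more than one unit below an earlier value of index plus multiplicity. Every allowed behavior occurs in a static spacetime that is flat outside a spatially compact set. In particular, conjugate points of static spacetimes can accumulate and can be negative, and their signatures need not add up to the Maslov index. The last two phenomena occur in explicit real analytic examples.

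The proof of the index formula uses no perturbation argument. Section~\ref{sec:abstract} compares the index on $\Kc$ with the coindex on $\Sc$, by means of the classical duality between maximal semidefinite subspaces of a Krein space \cite{Bog}. Section~\ref{sec:maslov} computes the constant in this comparison; there we borrow from \cite{PT1} the idea of freeing the final endpoint. Sections~\ref{sec:index} and~\ref{sec:lorentz} contain the index theorems. In Section~\ref{sec:static} the conjugate points of a family of static metrics are identified with the zeros of one scalar function, which can be prescribed almost at will. The global Morse relations of \cite{GMPT} are not considered here.

\section{Abstract Results on Indefinite Bilinear Forms}\label{sec:abstract}

Let $B$ be a bounded symmetric bilinear form on a real Hilbert space $H$, and let $N=\Ker B$. The index, the coindex and the dimension of the kernel are denoted by $n_-(B)$, $n_+(B)$ and $\dgn(B)$; they take values in $\N\cup\{\infty\}$, where $0\in\N$. The $B$-orthogonal space of a subspace $X$ is denoted by $X^B$. We say that $B$ is \emph{uniformly positive} on $X$ if $B(x,x)\ge c\|x\|^2$ on $X$ for some $c>0$, and we define \emph{uniformly negative} in the same way.

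\begin{definition}
A closed subspace $F\subset H$ is a \emph{core} of $B$ if $B$ is uniformly positive on $F$ and uniformly negative on some closed subspace $G$ such that $F+G$ has finite codimension. We then set
\[
p(B,F)=n_+(B|_{F^B})+\dgn(B|_{F^B}).
\]
\end{definition}

Let $F$ be a core, so that $H=F\oplus F^B$. The component $y'\in F^B$ of a vector $y\in G$ satisfies $B(y',y')\le B(y,y)$. Hence $B$ is uniformly negative on a closed subspace of finite codimension of $F^B$. It follows that $p(B,F)$ is finite and that $B$ is represented by a Fredholm operator; in particular $(X^B)^B=X+N$ for every closed $X$. The spectral theorem, applied on $F^B$, gives a $B$-orthogonal splitting
\begin{equation}\label{eq:split}
H=H_+\oplus N\oplus H_-,\qquad F\subset H_+,\qquad \dim\big((H_+\oplus N)/F\big)=p(B,F),
\end{equation}
with $B$ uniformly positive on $H_+$ and uniformly negative on $H_-$.

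\begin{lemma}\label{lem:cont}
Let $B_t$ be a norm continuous curve of forms with a common core $F$. Then $p(B_t,F)$ is locally constant on the set of those $t$ for which $B_t$ is nondegenerate.
\end{lemma}

\begin{proof}
The projection onto $F^{B_t}$ along $F$ is continuous in $t$, and it identifies a fixed closed complement of $F$ with $F^{B_t}$. The forms induced on this complement are represented by a continuous curve of self-adjoint operators, invertible when $B_t$ is nondegenerate. The rank of their positive spectral projection is then locally constant.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $F$ be a core of $B$, and let $H_1\supset F$ be a closed subspace of finite codimension. Then $F$ is a core of $B|_{H_1}$, and
\[
p(B,F)-p(B|_{H_1},F)=n_+(B|_{H_1^B})+\dim N-\dim(N\cap H_1).
\]
\end{lemma}

\begin{proof}
For the first claim, replace $G$ by $G\cap H_1$. For the second, we may assume $F=0$ by passing to $F^B$, and then $N=0$ by factoring out $N$. The space $Z=H_1^B$ is finite dimensional, and $Z_0=Z\cap H_1$ is the kernel of both $B|_Z$ and $B|_{H_1}$. Write $Z=Z_1\oplus Z_0$ and choose in $Z_1^B$ an isotropic space $Z_0'$ dual to $Z_0$. We obtain a $B$-orthogonal sum $H=Z_1\oplus(Z_0\oplus Z_0')\oplus H_2$ with $H_1=Z_0\oplus H_2$. Thus $n_+(B)=n_+(B|_Z)+\dim Z_0+n_+(B|_{H_1})$.
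\end{proof}

In the next statement $B|_X$ need not be Fredholm, and its kernel may be infinite dimensional.

\begin{proposition}\label{prop:abstract}
Let $F$ be a core of $B$, and let $X$ be a closed subspace with $X\cap F=0$. If $n_+(B|_X)=\infty$, then $n_-(B|_{X^B})=\infty$. If $n_+(B|_X)<\infty$, then $X+F$ is closed and, in $\N\cup\{\infty\}$,
\begin{equation}\label{eq:abstract}
n_-(B|_{X^B})+p(B,F)=n_+(B|_X)+\dim(X\cap N)+\codim(X+F).
\end{equation}
\end{proposition}

\begin{proof}
Choose an equivalent inner product for which \eqref{eq:split} is orthogonal and $B(x,x)=\|x_+\|^2-\|x_-\|^2$. Let $\pi_-$ be the projection onto $H_-$.

First let $Z$ be any closed subspace on which $B\le0$. Since $Z+N$ is closed and $\|z_+\|\le\|z_-\|$ on it, the space $E=\pi_-Z$ is closed, and $Z+N$ is the sum of $N$ and the graph of a contraction $T:E\to H_+$. Consequently
\[
Z^B=N\oplus\{y+T^*y:y\in H_+\}\oplus(H_-\ominus E).
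\]
The form $B$ is nonnegative on the sum of the first two spaces and negative definite on the third. Therefore
\begin{equation}\label{eq:krein}
n_-(B|_{Z^B})=\dim(H_-\cap Z^B)=\codim_{H_-}(\pi_-Z).
\end{equation}

Assume that $h=n_+(B|_X)$ is finite. Choose an $h$-dimensional positive definite subspace $Z_+\subset X$ and put $Z=X\cap Z_+^B$. Then $B\le0$ on $Z$, $Z\cap N=X\cap N$, and $Z^B$ is the $B$-orthogonal sum $Z_+\oplus X^B$. By \eqref{eq:krein}, the operator $\pi_-|_Z$ has closed range of codimension $n_-(B|_{X^B})$; its kernel is $X\cap N$. Hence $\pi_-|_X$ is semi-Fredholm, with index
\[
h+\dim(X\cap N)-n_-(B|_{X^B})\in\mathbb Z\cup\{-\infty\}.
\]
Now $H/F\simeq\R^{p(B,F)}\oplus H_-$, and the injection $X\to H/F$ is a finite rank perturbation of $(0,\pi_-|_X)$. So it has closed range, and its index $-\codim(X+F)$ equals the index of $\pi_-|_X$ minus $p(B,F)$. This is \eqref{eq:abstract}.

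Finally, assume $n_-(B|_{X^B})<\infty$. Then $B\ge0$ on a closed subspace $Z$ of finite codimension in $X^B$, and $X$ has finite codimension in $Z^B$. Since $X\cap F=0$, the space $H_+\cap X$ is finite dimensional, and so is $H_+\cap Z^B$. Formula \eqref{eq:krein} for $-B$ gives $n_+(B|_X)\le n_+(B|_{Z^B})<\infty$.
\end{proof}

\section{Morse--Sturm Systems and the Maslov Index}\label{sec:maslov}

A parallel frame along $\gamma$ turns the geometric problem into the following data:
\begin{itemize}
\item a nondegenerate symmetric bilinear form $g$ of index $k$ on $\R^n$;
\item a continuous curve $R(t)$, $t\in[0,1]$, of $g$-symmetric endomorphisms;
\item a subspace $P\subset\R^n$, possibly degenerate, with a symmetric bilinear form $S$.
\end{itemize}
The symbol $\perp$ refers to $g$. By a \emph{solution} we mean a solution of $J''=RJ$. Let $\J$ be the $n$-dimensional space of the solutions such that $J(0)\in P$ and $g(J'(0),\cdot)+S(J(0),\cdot)$ vanishes on $P$. For $J_1,J_2\in\J$ one has $g(J_1',J_2)=g(J_1,J_2')$. The \emph{multiplicity} of $t$ is
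\[
\nu(t)=\dim\{J\in\J:J(t)=0\},
\]
and $t>0$ is \emph{focal} (\emph{conjugate}, if $P=0$) when $\nu(t)>0$.

For $t>0$, let $\widehat\Hc_t$ be the space of the $V\in H^1([0,t],\R^n)$ with $V(0)\in P$, and let $\Hc_t\subset\widehat\Hc_t$ be defined by $V(t)=0$. On these spaces we consider
\[
I_t(V,W)=\int_0^t\big[g(V',W')+g(RV,W)\big]\,\dd s-S(V(0),W(0)).
\]
Integration by parts shows that the $I_t$-orthogonal space of $\Hc_t$ in $\widehat\Hc_t$ is $\J$, and that $I_t(J,W)=g(J'(t),W(t))$ for $J\in\J$. Unless otherwise stated, $I_t$ is taken on $\Hc_t$, where its kernel has dimension $\nu(t)$. We write $\Hc=\Hc_1$ and $I=I_1$.

We now recall the Maslov index. A symmetric bilinear form $\beta$ on $\R^n$ is \emph{admissible at $t$} if $J\mapsto g(J'(t),\cdot)+\beta(J(t),\cdot)$ is injective on $\J$. This means that the graph of $-\beta$ is transversal to the Lagrangian $\ell(t)=\{(J(t),gJ'(t)):J\in\J\}$ of $\R^n\oplus{\R^n}^*$. Admissible forms exist at every $t$, and admissibility is an open condition. In the chart of the Lagrangian Grassmannian determined by $\beta$, the space $\ell(t)$ is represented, up to congruence, by the symmetric form
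\[
a_t^\beta(J_1,J_2)=g(J_1'(t),J_2(t))+\beta(J_1(t),J_2(t)),\qquad J_1,J_2\in\J,
\]
whose kernel is $\{J\in\J:J(t)=0\}$. Let $\mu(t)$ be the Maslov index of $\ell|_{[0,t]}$ relative to $\{0\}\oplus{\R^n}^*$, with the endpoint convention of \cite[Section~2.2]{JP}. It is characterized by $\mu(0)=0$ and by the property that, for every $\beta$,
\begin{equation}\label{eq:mu}
\mu(t)-n_+(a_t^\beta)\ \text{ is locally constant where $\beta$ is admissible.}
\end{equation}

\begin{definition}
The \emph{index function} of the system is $\m(t)=\mu(t)+k-\codim P$.
\end{definition}

By \eqref{eq:mu}, $\m$ is lower semicontinuous and $\m+\nu$ is upper semicontinuous. The derivative of $a_t^\beta$ at $t_0$, restricted to the kernel, is $\Gamma_{t_0}(J_1,J_2)=g(J_1'(t_0),J_2'(t_0))$. The number $n_+(\Gamma_{t_0})-n_-(\Gamma_{t_0})$ is the \emph{signature} of $t_0$. If $\Gamma_{t_0}$ is nondegenerate, then for all small $\varepsilon>0$
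\begin{equation}\label{eq:cross}
\nu(t_0\pm\varepsilon)=0,\qquad \m(t_0\pm\varepsilon)=\m(t_0)+n_\pm(\Gamma_{t_0}).
\end{equation}
The form $\Gamma_0$ is $g|_{P^\perp}$. So, if $P$ is nondegenerate, $\m(\varepsilon)=k-n_-(g|_{P^\perp})=n_-(g|_P)$. If moreover $\nu(1)=0$, the Maslov index of \cite{GMPT,PT1} is $\maslov=\mu(1)-\mu(\varepsilon)$, and hence
\begin{equation}\label{eq:compare}
\m(1)=n_-(g|_P)+\maslov .
\end{equation}

Fix a $g$-orthogonal splitting $\R^n=E_+\oplus E_-$, with $g$ positive definite on $E_+$ and negative definite on $E_-$. For an integer $r\ge1$, let
\[
F_\pm=\big\{v\in H^1([0,1],E_\pm):v(j/r)=0\text{ for }j=0,\dots,r\big\}.
\]

\begin{proposition}\label{prop:p}
For $r$ large, $F_+$ is a core of $I$, and $p(I,F_+)=r(n-k)-\mu(1)$.
\end{proposition}

\begin{proof}
Let $H$ be the space of the pairs $(x,v)$ with $x\in P$, $v\in H^1([0,1],\R^n)$ and $v(0)=0$. For $t>0$, the formula $V(s)=x+\sqrt t\,v(s/t)$ identifies $H$ with $\widehat\Hc_t$. The quadratic form $I_t(V,V)+\beta(V(t),V(t))$ becomes
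\begin{align*}
B_t^\beta={}&\int_0^1g(v',v')\,\dd u+t\int_0^1g\big(R(tu)(x+\sqrt t\,v),\,x+\sqrt t\,v\big)\,\dd u\\
&-S(x,x)+\beta\big(x+\sqrt t\,v(1),\,x+\sqrt t\,v(1)\big).
\end{align*}
This expression is norm continuous on the closed interval $0\le t\le1$. By Poincar\'e's inequality on the intervals of length $1/r$, for $r$ large all the forms $B_t^\beta$ are uniformly positive on $F_+$ and uniformly negative on $F_-$. So $F_+$ is a common core. It is also a core of the restriction of $B_t^\beta$ to $\Hc_t$, which is $I_t$; let $p(t)=p(I_t,F_+)$.

Let $\beta$ be admissible at $t>0$. The $B_t^\beta$-orthogonal space of $\Hc_t$ is $\J$, on which $B_t^\beta=a_t^\beta$. Admissibility says that $B_t^\beta$ is nondegenerate. Lemma~\ref{lem:codim} gives
\[
p(t)+n_+(a_t^\beta)=p(B_t^\beta,F_+).
\]
By Lemma~\ref{lem:cont} and \eqref{eq:mu}, the function $p+\mu$ is constant on $]0,1]$.

To find the constant, choose $\beta$ with $\beta-S$ positive definite on $P$. It is admissible at $0$, and $n_+(a_0^\beta)=\dim P$. The form $B_0^\beta=(\beta-S)(x,x)+\int_0^1g(v',v')$ is nondegenerate. The $B_0^\beta$-orthogonal space of $F_+$ is the sum of $P$, of the $E_+$-valued $v$ that are affine on each $[\frac jr,\frac{j+1}r]$, and of all the $E_-$-valued $v$. Hence $p(B_0^\beta,F_+)=\dim P+r(n-k)$. For small $t>0$ we have $n_+(a_t^\beta)=\dim P+\mu(t)$, and Lemma~\ref{lem:cont} yields $p(t)+\mu(t)=r(n-k)$.
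\end{proof}

\section{The Index Theorem for Arbitrary Families of Fields}\label{sec:index}

Let $\Yc$ be any subset of $H^1([0,1],\R^n)$ such that the spaces $D_t=\operatorname{span}\{Y(t):Y\in\Yc\}$ satisfy
\begin{equation}\label{eq:rank}
\dim D_t\le k\qquad\text{for all }t.
\end{equation}
For instance, $\Yc$ may consist of any $k$ fields. We define
\[
\Sc=\overline{\operatorname{span}}\big\{fY:f\in H^1_0([0,1],\R),\ Y\in\Yc\big\},\qquad
\delta=\sum_{0<t<1}(k-\dim D_t),
\]
and we let $\Kc$ be the $I$-orthogonal space of $\Sc$ in $\Hc$. Observe that $\{V(t):V\in\Sc\}=D_t$ for $0<t<1$. When $D_t$ is a smooth negative definite distribution of rank $k$, these are the spaces of \cite{PT1}. If $Y$ is a solution, an integration by parts gives
\begin{equation}\label{eq:wronski}
I(V,fY)=\int_0^1f'\,\big[g(V',Y)-g(V,Y')\big]\,\dd t ,
\end{equation}
so that for $\Yc=\{Y\}$ we recover the space $\Kc$ of \cite{GMPT}.

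\begin{lemma}\label{lem:spacelike}
If some $D_t$ contains a vector $v$ with $g(v,v)>0$, then $n_+(I|_\Sc)=n_-(I|_\Kc)=\infty$.
\end{lemma}

\begin{proof}
Let $X$ be an $H^1$ field defined near $t_1\in\,]0,1[$, and let $\Delta$ be an interval shrinking to $t_1$. For $f\in H_0^1(\Delta)$ we have $\|f\|_\infty\le|\Delta|^{1/2}\|f'\|_2$, whence
\begin{equation}\label{eq:short}
I(fX,fX)=\big(g(X(t_1),X(t_1))+o(1)\big)\|f'\|_2^2
\end{equation}
uniformly in $f$. By hypothesis, some $Y$ in the span of $\Yc$ has $g(Y,Y)>0$ on an open interval. Taking $X=Y$ in \eqref{eq:short} we get $n_+(I|_\Sc)=\infty$.

Choose $t_1$ in that interval with $\dim D_{t_1}$ maximal. Near $t_1$ the spaces $D_t$ have an $H^1$ frame, and hence so do the spaces $D_t^\perp$. The space $D_{t_1}^\perp$ has dimension at least $n-k$, and it lies in $Y(t_1)^\perp$, which has dimension $n-1$ and index $k$. So it contains a vector on which $g$ is negative. Extend this vector to an $H^1$ section $X$ of $D_t^\perp$. For $V\in\Sc$ we have $g(X,V)=0$, and therefore
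\[
I(fX,V)=\int_\Delta\big[-f'g(X',V)+f\,g(X',V')+f\,g(RX,V)\big]\,\dd t=o(1)\,\|f'\|_2\|V\|_{H^1}.
\]
Since $I$ is Fredholm, the operator $W\mapsto I(W,\cdot)|_\Sc$ from $\Hc$ to $\Sc^*$ has closed range; its kernel is $\Kc$. Thus the distance from $fX$ to $\Kc$ is $o(1)\|f'\|_2$. By \eqref{eq:short}, for $\Delta$ small the orthogonal projection onto $\Kc$ maps $\{fX:f\in H^1_0(\Delta)\}$ injectively onto a subspace where $I$ is negative definite.
\end{proof}

Let $\pi$ be the projection onto $E_-$ along $E_+$.

\begin{lemma}\label{lem:delta}
If $g\le0$ on every $D_t$, then the closure of $\pi\Sc$ has codimension $\delta$ in $H^1_0([0,1],E_-)$.
\end{lemma}

\begin{proof}
The projection $\pi$ is injective on $D_t$. So $V(t)\in\pi D_t$ amounts to $k-\dim D_t$ linear conditions on $V$. They are satisfied on the closure of $\pi\Sc$, and conditions at distinct instants are independent. Hence the codimension is at least $\delta$.

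Suppose that $\delta<\infty$, and let $T\subset\,]0,1[$ be the finite set where $\dim D_t<k$. Let $V\in H^1_0([0,1],E_-)$ satisfy $V(t)\in\pi D_t$ for $t\in T$. After subtracting an element of $\pi\Sc$, we may assume that $V$ vanishes on $T$. Then $V$ is an $H^1$ limit of fields with compact support in $]0,1[\,\setminus T$. Near each point of this set, some $k$ fields of $\Yc$ project onto a basis of $E_-$. By a partition of unity and Cramer's rule, each such compactly supported field belongs to $\pi\Sc$.
\end{proof}

\begin{theorem}\label{thm:main}
For all data $(g,R,P,S)$ and every family $\Yc$ satisfying \eqref{eq:rank}, the following equality holds in $\N\cup\{\infty\}$:
\begin{equation}\label{eq:main}
n_-(I|_\Kc)=\m(1)+n_+(I|_\Sc)+\dim(\Sc\cap\Ker I)+\delta .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spacelike} we may assume that $g\le0$ on every $D_t$. Then $\Sc$ meets the space $\widetilde F=H^1_0([0,1],E_+)$ only at $0$, and $\widetilde F$ contains $F_+$ with codimension $(r-1)(n-k)$. We apply Proposition~\ref{prop:abstract} to $X=\Sc$ and $F=F_+$. If $n_+(I|_\Sc)=\infty$, both sides of \eqref{eq:main} are infinite. Otherwise $\Sc+F_+$ is closed, and hence so are $\Sc+\widetilde F=\pi\Sc\oplus\widetilde F$ and $\pi\Sc$. By Lemma~\ref{lem:delta},
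\[
\codim(\Sc+F_+)=(r-1)(n-k)+\delta+\dim P .
\]
We insert this and Proposition~\ref{prop:p} in \eqref{eq:abstract}. Since $\mu(1)-(n-k)+\dim P=\m(1)$, we obtain \eqref{eq:main}.
\end{proof}

Condition \eqref{eq:rank} cannot be omitted. If $k<n$ and $\Yc$ contains all fields, then $\Kc$ is finite dimensional while $n_+(I|_\Sc)=\infty$.

The theorem extends to arbitrary boundary conditions, including the periodic ones, with a finite dimensional correction of the usual kind (compare \cite{PT1,BMP}). Let $\Sigma\subset\R^n\oplus\R^n$ be a subspace. On the space of the $H^1$ fields with $(V(0),V(1))\in\Sigma$, let $I_\Sigma$ be the integral part of $I$ plus any symmetric bilinear form in the boundary values. Let $N$ be its kernel and $\Kc_\Sigma$ the $I_\Sigma$-orthogonal space of $\Sc$. Let $\J_\Sigma$ be the space of the solutions with boundary values in $\Sigma$, and $\J_0$ the space of those vanishing at both ends. Finally, let $\m_0$ be the value of $\m(1)$ for $P=0$.

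\begin{corollary}
With this notation,
\begin{align*}
n_-(I_\Sigma|_{\Kc_\Sigma})={}&\m_0+n_-(I_\Sigma|_{\J_\Sigma})+\dim\J_0-\dim(\J_0\cap N)\\
&+n_+(I_\Sigma|_\Sc)+\dim(\Sc\cap N)+\delta .
\end{align*}
\end{corollary}

\begin{proof}
The $I_\Sigma$-orthogonal space of $H^1_0$ is $\J_\Sigma$. We repeat the proof of Theorem~\ref{thm:main}, computing $p(I_\Sigma,F_+)$ by Lemma~\ref{lem:codim} with $H_1=H^1_0$. The term $\m(1)$ is replaced by
\[
\m_0+\dim\Sigma-n_+(I_\Sigma|_{\J_\Sigma})-\dim N+\dim(\J_0\cap N).
\]
It remains to observe that $\dim\J_\Sigma=\dim\Sigma+\dim(\J_0\cap N)$ and that the kernel of $I_\Sigma|_{\J_\Sigma}$ is $\J_0+N$.
\end{proof}

The next case includes that of $k$ commuting Killing fields.

\begin{corollary}\label{cor:jacobi}
Let $\Yc=\{Y_1,\dots,Y_k\}$ consist of solutions with $g(Y_i',Y_j)=g(Y_i,Y_j')$ for all $i,j$. If $g\le0$ on every $D_t$, then $I\le0$ on $\Sc$ and
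\[
n_-(I|_\Kc)=\m(1)+\dim(\Sc\cap\Ker I)+\delta .
\]
Otherwise $n_-(I|_\Kc)=\infty$.
\end{corollary}

\begin{proof}
For $V=\sum f_iY_i$, formula \eqref{eq:wronski} gives $I(V,V)=\int_0^1g\big(\sum f_i'Y_i,\sum f_i'Y_i\big)\,\dd t$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:spacelike}.
\end{proof}

\section{The Lorentzian Index Theorem for an Arbitrary Jacobi Field}\label{sec:lorentz}

From now on $k=1$. The zeros of a nonzero solution $Y$ are simple, and hence finite in number.

\begin{lemma}\label{lem:prop}
Let $Y\ne0$ and $J$ be solutions on $[a,b]$. If $J(a)=J(b)=0$ and $J(t)\in\R Y(t)$ for all $t$, then $J$ is a constant multiple of $Y$.
\end{lemma}

\begin{proof}
Since $J$ vanishes wherever $Y$ does, we may shorten the interval and assume that $Y\ne0$ on $]a,b[$. There $J=fY$ with $f''Y+2f'Y'=0$. So $f'|Y|^2$ is a constant $c$, where $|\cdot|$ is the Euclidean norm. If $Y(a)=0$ and $c\ne0$, then $|f|$ has the order of $(t-a)^{-1}$ near $a$, which contradicts $J(a)=0$. The same holds at $b$. If $Y$ vanishes at neither end, then $f(a)=f(b)=0$, and again $c=0$. Thus $f$ is constant, and the conclusion extends to the original interval by uniqueness of solutions.
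\end{proof}

\begin{theorem}\label{thm:lorentz}
Let $\gamma:[0,1]\to\M$ be a geodesic of a Lorentzian manifold, issuing orthogonally from an arbitrary submanifold $\Pc$, and let $Y$ be any nonzero Jacobi field along $\gamma$. Let $\Kc$ be the space of the $H^1$ fields $V$ such that $V(0)\in P$, $V(1)=0$ and $g(V',Y)-g(V,Y')$ is constant a.e. Then $n_-(I|_\Kc)$ is finite if and only if $g(Y,Y)\le0$ on $[0,1]$. In that case
\[
n_-(I|_\Kc)=\m(1)+z(Y)+e(Y),
\]
where $z(Y)$ is the number of zeros of $Y$ in $]0,1[$, and $e(Y)$ is $1$ if $Y(0)=Y(1)=0$ and $Y'(0)\in P^\perp$, and $0$ otherwise. In particular, if $g(Y,Y)\le0$, $P$ is nondegenerate and $\gamma(1)$ is not focal, then
\[
n_-(I|_\Kc)=n_-(g|_P)+\maslov(\gamma)+z(Y).
\]
\end{theorem}

\begin{proof}
We apply Corollary~\ref{cor:jacobi}, in which $\delta=z(Y)$. By Lemma~\ref{lem:prop}, $\Sc\cap\Ker I\subset\R Y$. The field $Y$ lies in $\Sc$ exactly when $Y(0)=Y(1)=0$, as one sees by cutting it off near the ends. It then lies in $\Ker I$ exactly when $Y'(0)\in P^\perp$. So $\dim(\Sc\cap\Ker I)=e(Y)$. The last assertion follows from \eqref{eq:compare}, since $\Ker I=0$ in that case.
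\end{proof}

Thus \eqref{eq:old} holds for every geodesic of a spacetime with a nowhere vanishing causal Killing field, under the same assumptions on the endpoints. The choice $Y=\dot\gamma$ covers timelike and lightlike geodesics at the same time; in both cases $\Kc$ consists of the variations orthogonal to $\dot\gamma$, as in \cite{BEE}.

Null fields may give \eqref{eq:old} where no timelike field does, whether Jacobi or not.

\begin{example}
Let $\gamma$ be a spacelike geodesic of length $L>\pi$, $L\notin\pi\mathbb Z$, in de Sitter space of curvature $1$ and dimension $n\ge3$, and let $P=0$. Here $RV=g(V,\dot\gamma)\dot\gamma-L^2V$. If $Y$ is a unit timelike field, then $g(Y',Y')\ge0$ and
\[
I(fY,fY)=\int_0^1\big[-f'^2+f^2\big(L^2+g(Y,\dot\gamma)^2+g(Y',Y')\big)\big]\,\dd t .
\]
This is positive for $f=\sin\pi t$. So $n_-(I|_\Kc)>\maslov(\gamma)$ for every timelike distribution. If instead $Y$ is a parallel null field orthogonal to $\dot\gamma$, then $I$ vanishes on $\Sc$, and Theorem~\ref{thm:main} gives $n_-(I|_\Kc)=\maslov(\gamma)$.
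\end{example}

\section{The Distribution of Conjugate Points in Static Lorentzian Manifolds}\label{sec:static}

In this section $P=0$, $n\ge3$, and $\m,\nu$ are regarded as functions on $]0,1]$. Suppose that $\gamma$ carries a nowhere vanishing causal Jacobi field $Y$. Let $\Sc_t$ and $\Kc_t$ be the spaces that it defines on $[0,t]$. By Theorem~\ref{thm:lorentz}, applied to $\gamma|_{[0,t]}$,
\begin{equation}\label{eq:mt}
\m(t)=n_-(I_t|_{\Kc_t})\in\N .
\end{equation}

\begin{proposition}\label{prop:nec}
If $\gamma$ is spacelike and carries a nowhere vanishing causal Jacobi field, then:
\begin{itemize}
\item[(a)] $\m=\nu=0$ near $0$;
\item[(b)] $\m$ is lower semicontinuous and $\m+\nu$ is upper semicontinuous;
\item[(c)] $\m(s)+\nu(s)\le\m(t)+1$ whenever $s<t$;
\item[(d)] $\nu\le n-1$; if $\nu(t_0)=n-1$, then $(\m,\nu)=(\m(t_0)+1,0)$ just before $t_0$ and, if $t_0<1$, $(\m,\nu)=(\m(t_0)+n-2,0)$ just after $t_0$.
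\end{itemize}
\end{proposition}

For timelike $Y$, property (c) is implicit in the count of pseudo conjugate instants in \cite{JMP}.

\begin{proof}
Properties (a) and (b) were proved in Section~\ref{sec:maslov}. A Jacobi field vanishing at $0$ and at $t_0$ is orthogonal to $\dot\gamma$, so $\nu\le n-1$. In case of equality $\Gamma_{t_0}$ is isomorphic to $g|_{\dot\gamma^\perp}$, and (d) follows from \eqref{eq:cross}.

To prove (c), we apply Theorem~\ref{thm:main} on $[0,t]$ to the single field $\tau\mapsto(\tau-s)Y(\tau)$. Let $\Sc'$ and $\Kc'$ be the corresponding spaces. We have $\delta=1$ and $\Sc'\subset\Sc_t$; moreover $I_t\le0$ on $\Sc_t$ and $\Sc_t\cap\Ker I_t=0$. Hence $n_-(I_t|_{\Kc'})=\m(t)+1$.

Extension by zero embeds $\Kc_s$ in $\Kc'$ and preserves the index form. Let $Z\subset\Kc_s$ be the sum of $\Ker I_s$ and a maximal negative definite subspace. Then $\dim Z=\m(s)+\nu(s)$, and $I_t\le0$ on $Z$.

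Suppose that $V\in Z$ lies in the kernel of $I_t|_{\Kc'}$. Then $I_s(V,V)=0$, so $V\in\Ker I_s$. Moreover $V=W+J$ with $W\in\Sc'$ and $J\in\Ker I_t$. On $[s,t]$ the solution $J=-W$ vanishes at both ends and is pointwise proportional to $Y$. Since $Y$ has no zeros, Lemma~\ref{lem:prop} gives $J=0$. The same lemma, applied to $V=W$ on $[0,s]$, gives $V=0$.

Finally, let $Z'$ be a maximal negative definite subspace of $\Kc'$. The form $I_t$ is nonnegative on the orthogonal space of $Z'$ in $\Kc'$. By the Cauchy--Schwarz inequality, a vector of $Z$ orthogonal to $Z'$ lies in the kernel of $I_t|_{\Kc'}$, and so it is zero. Therefore $\dim Z\le\dim Z'$.
\end{proof}

We shall prove that there are no other restrictions. Let $d=n-2$. Given a smooth curve $q$ of symmetric $d\times d$ matrices and a smooth curve $b$ in $\R^d$, consider the quadratic forms
\[
Q_t(x)=\int_0^t\big(|x'|^2+\langle qx,x\rangle\big)-\frac1t\Big(\int_0^t\langle b,x\rangle\Big)^2,\qquad x\in H^1_0([0,t],\R^d).
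\]

\begin{lemma}\label{lem:model}
For all $q$ and $b$ there are a static metric on $\R^n$, equal to the Minkowski metric outside a spatially compact set, and a spacelike geodesic of this metric for which $\m(t)=n_-(Q_t)$ and $\nu(t)=\dgn(Q_t)$.
\end{lemma}

\begin{proof}
Extend $q$ and $b$ smoothly to $\R$, and put $v=-b/(2\sqrt2)$ and $\kappa=\frac12q-2vv^{\mathsf T}$. With coordinates $(s,x,\tau)\in\R\times\R^d\times\R$, let
\[
g=e^{2A_1}\,\dd s^2+|\dd x|^2-e^{2A_2}\,\dd\tau^2,\qquad \gamma(t)=(\sqrt2\,t,0,t).
\]
Here $A_1,A_2$ are smooth compactly supported functions of $(s,x)$ that are given, near the projection of $\gamma$, by
\[
A_1=\langle v(t),x\rangle+\tfrac12\langle\kappa(t)x,x\rangle,\qquad A_2=2\langle v(t),x\rangle,\qquad t=s/\sqrt2 .
\]
We expand $g(\dot z,\dot z)$ for $z=\gamma+(\xi,x,\eta)$. The terms containing the derivative of $v$ cancel, and up to second order we find
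\begin{multline*}
1+(2\sqrt2\,\xi'-2\eta')\\
+\Big[|x'|^2+\xi'^2-\eta'^2+\langle v,x\rangle(4\sqrt2\,\xi'-8\eta')+2\langle\kappa x,x\rangle-4\langle v,x\rangle^2\Big].
\end{multline*}
The linear part is a total derivative, so $\gamma$ is a unit spacelike geodesic. The index form is the integral of the bracket. With the substitution $\xi=\sqrt2\,\zeta+\sigma$, $\eta=\zeta+\sqrt2\,\sigma$, it becomes
\begin{equation}\label{eq:model}
I_t=\int_0^t\Big[\zeta'^2+|x'|^2+\langle qx,x\rangle-\big(\sigma'-\langle b,x\rangle\big)^2\Big].
\end{equation}
Let $C=-\frac1t\int_0^t\langle b,x\rangle$ be the mean value of $\sigma'-\langle b,x\rangle$. Then
\[
I_t=\int_0^t\zeta'^2+Q_t(x)-\int_0^t\big(\sigma'-\langle b,x\rangle-C\big)^2 .
\]
Here $\zeta$, $x$ and the function $\sigma'-\langle b,x\rangle-C$ of mean zero are independent variables on $\Hc_t$. Hence $\nu(t)=\dgn(Q_t)$. The field $Y=(\dot\gamma+\partial_\tau)/\sqrt2$ is a timelike Jacobi field, with components $(\zeta,x,\sigma)=(0,0,1)$. By \eqref{eq:model}, its space $\Kc_t$ is defined by $\sigma'-\langle b,x\rangle=C$. So \eqref{eq:mt} gives $\m(t)=n_-(Q_t)$.
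\end{proof}

We now compute the index of $Q_t$ for $d=1$. Let $u$ and $w$ be defined by
\[
u''=qu,\quad u(0)=0,\quad u'(0)=1;\qquad w''=qw+b,\quad w(0)=w'(0)=0 .
\]
We set
\[
\theta=uw'-u'w=\int_0^tbu,\qquad \varphi=t+\int_0^tbw-\frac{\theta w}u .
\]
A zero of $u$ is called a \emph{pole} if $\theta\ne0$ there. At the other zeros $w$ vanishes, so that $w/u$ and $\varphi$ extend smoothly. Differentiating, we find
\begin{equation}\label{eq:phi}
\varphi(0)=0,\qquad\varphi'=1-\theta^2/u^2 .
\end{equation}
Let $N_u(t)$ be the number of zeros of $u$ in $]0,t[$. The symbol $[\,\cdot\,]$ stands for $1$ if the enclosed statement is true, and for $0$ otherwise.

\begin{lemma}\label{lem:scalar}
If $t$ is a pole, then $n_-(Q_t)=N_u(t)+1$ and $\dgn(Q_t)=0$. Otherwise
\[
n_-(Q_t)=N_u(t)+[\varphi(t)<0],\qquad \dgn(Q_t)=[u(t)=0]+[\varphi(t)=0].
\]
If $\varphi(t)=0\ne u(t)$, the conjugate instant $t$ has signature $-\sign\varphi'(t)$.
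\end{lemma}

\begin{proof}
By Sturm's theorem, the form $L(x)=\int_0^t(x'^2+qx^2)$ on $H^1_0([0,t],\R)$ has index $N_u(t)$ and degeneracy $[u(t)=0]$. Completing the square in $\lambda\in\R$, we see that $Q_t$ has the same index and degeneracy as
\[
\widetilde Q(x,\lambda)=L(x)+2\lambda\int_0^tbx+t\lambda^2 .
\]
Suppose that $t$ is not a pole. The function $x_t=(w/u)(t)\,u-w$ vanishes at $0$ and at $t$, and it satisfies $-x_t''+qx_t=b$ and $t-\int_0^tbx_t=\varphi(t)$. Hence $\widetilde Q(x,\lambda)=L(x+\lambda x_t)+\varphi(t)\lambda^2$, which gives the stated formulas.

Suppose that $t$ is a pole. Then $(u,0)$ and $(0,1)$ span a hyperbolic plane for $\widetilde Q$. Its orthogonal space is $\{(x,0):\int_0^tbx=0\}$, which is a complement of $\Ker L=\R u$ in $H^1_0$. On it $\widetilde Q=L$ is nondegenerate of index $N_u(t)$.

Finally, let $\varphi(t)=0\ne u(t)$. By \eqref{eq:model}, a Jacobi field vanishing at $0$ and at $t$ is given by $\zeta=0$, $x=-x_t$ and $\sigma'=1+bx$, $\sigma(0)=0$. At the instant $t$ we have $x'=\theta/u$ and $\sigma'=1$. So $g(J'(t),J'(t))=\theta^2/u^2-1=-\varphi'(t)$.
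\end{proof}

Two of the questions of \cite{GMPT} can already be answered. Take $d=1$, $q=0$ and $b=(th)'/t$, where $h$ is a polynomial with $h(0)=0$. Then $u=t$, $\theta=th$ and $\varphi(t)=t-\int_0^th^2$. If the cutoff of $A_1$ and $A_2$ is omitted, the metric is real analytic. The length of the parameter interval plays no role in the above.

\begin{example}[A negative conjugate point]\label{ex:negative}
For $h=\sqrt{30}\,t(1-t)$ we get
\[
\varphi=t(1-t)(1-2t)(1+3t-3t^2).
\]
The conjugate instants in $]0,\frac54]$ are $\frac12$ and $1$. Since $\varphi'(\frac12)<0$ and $\varphi'(1)=1$, their signatures are $+1$ and $-1$. The Maslov index of $\gamma|_{[0,5/4]}$ is $0$.
\end{example}

\begin{example}[The signatures do not add up to the Maslov index]\label{ex:null}
Let
\[
h=\tfrac12t(11-16t+7t^2)=1+\tfrac12(t-1)^2(7t-2).
\]
Then $\int_0^1h^2=1$. Moreover $0<h<1$ on $]0,\frac27[$, and $h>1$ for $t>\frac27$, $t\ne1$. So $t=1$ is the only positive zero of $\varphi$, and there $\varphi$ passes from positive to negative values with $\varphi'(1)=0$. The geodesic $\gamma|_{[0,2]}$ has a single conjugate point, of signature $0$, and its Maslov index is $1$.
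\end{example}

The sign of $\varphi$ is in fact arbitrary away from the zeros of $u$.

\begin{lemma}\label{lem:prescribe}
Let $T_1\subset\,]0,1[$ and $T_2\subset\,]0,1]$ be disjoint finite sets, and let $T=\{0\}\cup T_1\cup T_2$. Let $\epsilon:\,]0,1]\setminus T_1\to\{-1,0,1\}$ be a function such that the sets $\{\epsilon=1\}$ and $\{\epsilon=-1\}$ are relatively open, and such that $\epsilon(t)=\sign(t-t_j)$ near each $t_j\in T$. Then there are smooth $q$ and $b$ for which $T$ is the zero set of $u$, $T_1$ is the set of poles, and $\sign\varphi=\epsilon$.
\end{lemma}

\begin{proof}
For $t_j\in T$, let
\[
f_j(t)=(t-t_j)+\frac1{t-t_j}\ \text{ if }t_j\in T_1,\qquad f_j(t)=(t-t_j)-\frac{(t-t_j)^3}3\ \text{ otherwise.}
\]
Choose cutoff functions $\chi_j$ with small disjoint supports, on which $\sign f_j=\epsilon$ away from $t_j$. We require that $\chi_j=1$ near $t_j$, and that $\chi_j$ be nondecreasing before $t_j$ and nonincreasing after it. Every open set is the positivity set of a nonnegative smooth function. So there is a smooth $\psi$ on $[0,1]$ with $\sign\psi=\epsilon$ outside $T$. Put
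\[
\varphi_*=\sum_j\chi_jf_j+\lambda\Big(1-\sum_j\chi_j\Big)\psi ,
\]
where $\lambda>0$ is so small that $\lambda\psi'<1$ everywhere and $\lambda|\psi|\le|f_j|$ on the support of $\chi_j'$. Then $\sign\varphi_*=\epsilon$. Since $\chi_j'(f_j-\lambda\psi)\le0$ and $f_j'<1$ away from $t_j$, we also have $\varphi_*'<1$ outside $T$.

Let $u$ be a smooth function with zero set $T$, equal to $t$ near $0$ and to $\pm(t-t_j)$ near each $t_j$. Define
\[
q=u''/u,\qquad \theta=|u|\sqrt{1-\varphi_*'},\qquad b=\theta'/u .
\]
Near a point of $T_1$ we have $\theta=1$, and near any other $t_j\in T$ we have $\theta=(t-t_j)^2$. Hence $q$, $\theta$ and $b$ are smooth, $\theta=\int_0^tbu$, and $T_1$ is the set of poles.

By \eqref{eq:phi}, $\varphi-\varphi_*$ is locally constant outside $T$. It vanishes at $0$, and it is continuous at the points of $T_2$. Near a pole $t_j$ we have $q=b=0$. There $w$ is affine with $w(t_j)=-1/u'(t_j)$, so that $\varphi=t+(t-t_j)^{-1}+\text{const.}$, with the same constant on both sides of $t_j$. Thus $\varphi-\varphi_*$ has no jump at $t_j$ either, and $\varphi=\varphi_*$.
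\end{proof}

\begin{theorem}\label{thm:class}
Let $n\ge3$. For a pair of functions $\m,\nu:\,]0,1]\to\N$, the following statements are equivalent.
\begin{enumerate}
\item They are the index function and the multiplicity function of a spacelike geodesic that carries a nowhere vanishing causal Jacobi field, in some $n$-dimensional Lorentzian manifold.
\item They satisfy conditions {\rm(a)--(d)} of Proposition~\ref{prop:nec}.
\item They are the index function and the multiplicity function of a spacelike geodesic of a smooth static metric on $\R^n$ that equals the Minkowski metric outside a spatially compact set.
\end{enumerate}
\end{theorem}

\begin{proof}
Killing fields restrict to Jacobi fields, so (3) implies (1). By Proposition~\ref{prop:nec}, (1) implies (2). We assume (2) and construct the data $q,b$ of Lemma~\ref{lem:model}.

\emph{Step 1: removing the multiple instants.} Fix $t_0$. By (b) and (c), for $t$ near $t_0$ both $\m(t)$ and $\m(t)+\nu(t)$ lie in the interval
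\begin{equation}\label{eq:local}
\begin{cases}
[\,\m(t_0),\ \m(t_0)+1\,]&\text{if }t<t_0,\\
[\,\m(t_0)+\nu(t_0)-1,\ \m(t_0)+\nu(t_0)\,]&\text{if }t>t_0.
\end{cases}
\end{equation}
Together with (a), this shows that the set $M=\{\nu\ge2\}$ is finite. Define
\[
\rho(t)=\sum_{s\in M,\ s<t}(\nu(s)-1),\qquad\widetilde\m=\m-\rho,\qquad\widetilde\nu=\min(\nu,1).
\]
The pair $(\widetilde\m,\widetilde\nu)$ satisfies (a). It satisfies (b), by \eqref{eq:local} at the points of $M$ and trivially elsewhere. Applying (c) successively at the points of $M$, we get
\[
\m(s)+\nu(s)-1+\sum_{s'\in M,\ s<s'<t}(\nu(s')-1)\le\m(t)\qquad(s<t).
\]
This says that $(\widetilde\m,\widetilde\nu)$ satisfies (c). Taking for $s$ the first point of $M$, we also get $\widetilde\m\ge0$.

\emph{Step 2: placing the poles.} For each integer $j$ with $1\le j<\max(\widetilde\m+\widetilde\nu)$, let $a_j$ be the first instant at which $\widetilde\m+\widetilde\nu\ge j+1$; it exists by (a) and (b). Then $\widetilde\m(a_j)\ge j$. By lower semicontinuity, $(\widetilde\m,\widetilde\nu)=(j,0)$ on an open interval ending at $a_j$. Choose $p_j$ in this interval, and put $p_0=0$. By (c), $\widetilde\m\ge j$ on $[p_j,1]$. Moreover $p_{j+1}\ge a_j>p_j$.

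Therefore, between $p_j$ and $p_{j+1}$ (or up to $1$, for the last $j$), the pair $(\widetilde\m,\widetilde\nu)$ takes only the values
\[
(j,0),\qquad(j,1),\qquad(j+1,0).
\]
We set $\epsilon=1,0,-1$ in the three cases. Let $T_1=\{p_j:j\ge1\}$ and $T_2=\{\nu=n-1\}\subset M$. The sets $\{\epsilon=\pm1\}$ are open by (b). We have $\epsilon(t)=\sign(t-t_j)$ near $0$ by (a), near the points of $T_1$ by their choice, and near the points of $T_2$ by (d). Lemma~\ref{lem:prescribe} provides scalar data $q_1,b_1$, with associated functions $u_1$ and $\varphi$.

\emph{Step 3: restoring the multiplicities.} For $2\le l\le d$, let $u_l$ be a smooth function whose zeros are $0$ and the instants where $\nu\ge l$, and which is affine and nonconstant near each zero. Put $q_l=u_l''/u_l$, and take
\[
q=\operatorname{diag}(q_1,\dots,q_d),\qquad b=(b_1,0,\dots,0).
\]
At an instant $t\in M$, exactly $\nu(t)-1$ of the functions $u_1,\dots,u_d$ vanish. The only other positive zeros of these functions are the poles $p_j$ of $u_1$. We apply Lemma~\ref{lem:scalar} to the first component and Sturm's theorem to the others. For $t$ between $p_j$ and $p_{j+1}$ we obtain
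\begin{gather*}
n_-(Q_t)=j+\rho(t)+[\epsilon(t)=-1]=\m(t),\\
\dgn(Q_t)=\max(\nu(t)-1,0)+[\epsilon(t)=0]=\nu(t).
\end{gather*}
At $t=p_j$ we obtain $n_-(Q_t)=(j-1)+\rho(t)+1=\m(t)$ and $\dgn(Q_t)=0=\nu(t)$. Lemma~\ref{lem:model} now gives (3).
\end{proof}

The remaining question of \cite{GMPT} is answered by the following static version of the theorem of \cite{PT2}.

\begin{corollary}\label{cor:compact}
Every compact subset $C\subset\,]0,1]$ is the set of conjugate instants of a spacelike geodesic in a three-dimensional static Lorentzian manifold.
\end{corollary}

\begin{proof}
Conditions (a)--(d) hold for $\m=0$ and $\nu$ the characteristic function of $C$.
\end{proof}

Each of Example~\ref{ex:negative}, Example~\ref{ex:null} and Corollary~\ref{cor:compact} disproves the conjecture of \cite[Section~5]{JP} on the conjugate points of stationary metrics. Example~\ref{ex:negative} and Corollary~\ref{cor:compact} also disprove, respectively, the counting part and the discreteness part of the conjecture stated in \cite{JMP}.

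\end{document}
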